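\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\CP}{\mathbb C\mathrm P}
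\newcommand{\ii}{\mathrm i}
\newcommand{\lk}{\mathfrak k}
\newcommand{\lh}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\lm}{\mathfrak m}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Complete HyperK\"ahler Manifolds of Cohomogeneity Two]{Complete
HyperK\"ahler Manifolds of\\ Cohomogeneity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify the complete, simply connected, irreducible hyperK\"ahler
  manifolds of dimension at least eight on which a compact Lie group acts
  isometrically with cohomogeneity at most two.  The group may rotate the
  complex structures, and nothing is assumed at infinity.  The list
  consists of the cotangent bundles of Hermitian symmetric spaces of rank
  one or two, the Taubian-Calabi metrics, and three metrics in dimension
  eight.  The main step holds in every cohomogeneity.  We generalise the
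  notion of a hyperK\"ahler potential by allowing terms quadratic in a
  moment map, and show that every complete non-flat manifold with such a
  potential is a moduli space of solutions to Nahm's equations on an
  interval.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
Most of the complete hyperK\"ahler metrics that can be written down have a
large group of isometries, and it is an old problem to decide how many such
metrics there are.  In dimension four, cohomogeneity one leads to the
Eguchi-Hanson, Taub-NUT and Atiyah-Hitchin metrics~\cite{AH}.  In higher
dimensions, Dancer \&\ Swann~\cite{DS-one} showed that the only complete
irreducible example of cohomogeneity one under a compact simple group is
Calabi's metric on~$T^*\CP(n)$~\cite{Calabi}; see also
Bielawski~\cite{Bielawski-homogeneous}.

Work on cohomogeneity two has concentrated on groups that preserve each
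complex structure.  The moment map then relates the manifold to a complex
adjoint orbit, and so to the metrics of Kronheimer, Biquard and Kovalev
\cite{Kronheimer-nilpotent,Kronheimer-semisimple,Biquard,Kovalev}.  Kobak
\&\ Swann~\cite{KS} determined the compatible invariant metrics with a
K\"ahler potential on the nilpotent orbits of cohomogeneity two.  Building
on~\cite{Bielawski-homogeneous}, Dancer \&\ Swann
\cite[Theorem~8.1]{DS-qK} listed the complete manifolds with a
tri-Hamiltonian action of cohomogeneity two whose complexification is
locally transitive.

These hypotheses exclude some basic examples.  On a moduli space of
monopoles the rotations of~$\R^3$ permute the complex structures.  Dancer's
eight-dimensional space of $\SU(3)$-monopoles~\cite{Dancer} and the
Taubian-Calabi metrics on~$\R^{4n}$ (see~\cite{GRG}) have cohomogeneity two
only when such rotations are included.  The tri-holomorphic subgroup may
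then have cohomogeneity five, and its complex moment map takes values in a
whole family of adjoint orbits.

In this paper, we solve the classification problem for arbitrary compact
groups of isometries.  We prove in Theorem~\ref{thm:main} that a complete,
simply connected, irreducible hyperK\"ahler manifold of dimension at least
eight and cohomogeneity at most two is homothetic to the cotangent bundle
of a compact Hermitian symmetric space of rank one or two, to a
Taubian-Calabi space, or to one of three eight-manifolds.  These last are
Dancer's space, the cotangent bundle of~$\SL(2,\C)/\C^*$, and a non-Abelian
Taub-NUT deformation of the flat space of binary cubics.  In particular,
there are no moduli other than scale.  We make no assumption on volume
growth, curvature decay or finiteness of the topology.

The proof rests on a generalisation of the hyperK\"ahler potential.  A
complete manifold with a hyperK\"ahler potential is flat.  We consider
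instead manifolds with a permuting action of~$\SP(1)$, a moment map
$(\mu_1,\mu_2,\mu_3)$ for a commuting compact group~$K$, and a
function~$\rho$ such that the K\"ahler potentials generated by the three
rotations are $\rho-\ell|\mu_j|^2$.  We call the constant~$\ell$ the
\emph{level}.  Such a function exists as soon as the complexified
$K$-orbits are hypersurfaces, except in a degenerate case that we treat
separately.  Complete manifolds of level $\ell\leqslant0$ are flat.  Those
of positive level are classified in Theorem~\ref{thm:level}, for every~$K$
and in every cohomogeneity.  They correspond bijectively to conjugacy
classes of triples consisting of a closed subgroup~$H$ of~$K$, a
homomorphism $\mathfrak{su}(2)\to\lk$ commuting with~$H$, and a
quaternionic representation of~$H$.

The manifolds attached to these triples come from known constructions.
They are quotients built from the moduli spaces of
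Kronheimer~\cite{Kronheimer-cotangent} and
Bielawski~\cite{Bielawski-actions}; for special cases and related metrics
see \cite{Dancer,DS-groups,Hattori}.  Triples of the same kind label the
boundary conditions of Gaiotto \&\ Witten~\cite{GW} and the Whittaker
inductions of Ben-Zvi, Sakellaridis \&\ Venkatesh~\cite{BZSV}.  What is new
here is that completeness and one local identity force a metric to be of
this form.  The idea of producing solutions of Nahm's equations from a
gradient flow on the manifold is
Bielawski's~\cite{Bielawski-homogeneous}, and the flow that we obtain
on~$\lk\otimes\R^3$ is the one studied by Kronheimer
in~\cite{Kronheimer-nilpotent}.  For groups preserving each complex
structure, \S\ref{sec:constant} and~\S\ref{sec:non-permuting} overlap with
\cite{Bielawski-homogeneous,DS-qK}.  We give those proofs in full, since we
need the results under different hypotheses.

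\section{Preliminaries}
\label{sec:preliminaries}
\subsection{HyperK\"ahler Structures and Group Actions}
Let $M$ be a connected hyperK\"ahler manifold with metric~$g$, complex
structures $I_1$, $I_2$, $I_3=I_1I_2$ and K\"ahler forms
$\omega_i=g(I_i\cdot,\cdot)$.  We write $(i,j,k)$ for a cyclic permutation
of $(1,2,3)$ and $\ii$ for~$\sqrt{-1}$.  For a unit vector $\zeta\in\R^3$,
put $I_\zeta=\sum\zeta_iI_i$, etc.  A \emph{change of frame} is a rotation
of the triple $(I_1,I_2,I_3)$.

The metric is Ricci-flat and hence real analytic.  Thus an irreducible
simply connected~$M$ has no non-trivial parallel distribution on any open
set, and an isometry between connected open subsets of two complete simply
connected hyperK\"ahler manifolds extends to a global isometry
\cite[Chapters II and~VI]{KN}.

Let $K$ be a compact connected Lie group with an invariant inner product on
its Lie algebra~$\lk$.  Suppose $K$ acts on~$M$ preserving $g$ and
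each~$I_i$, and let $X_a$ be the vector field generated by $a\in\lk$.  We
assume that there is an equivariant moment map
$\mu=(\mu_1,\mu_2,\mu_3)\colon M\to\lk\otimes\R^3$, so that
$\nabla\inp{\mu_i}a=I_iX_a$.  This is automatic if $M$ is simply connected.
Writing $X_{\mu_i}$ for the vector field $x\mapsto X_{\mu_i(x)}(x)$, we have
\begin{equation}
  \label{eq:mu}
  \begin{gathered}
    d\mu_i(X_a)=[a,\mu_i],\qquad
    d\mu_i\circ I_j=d\mu_k=-d\mu_j\circ I_i,\\
    \omega_i(X_a,X_b)=\inp{\mu_i}{[a,b]},\qquad
    \nabla|\mu_i|^2=2I_iX_{\mu_i}.
  \end{gathered}
\end{equation}
A \emph{quaternionic representation} is a homomorphism to the compact group
$\SP(S)$ of a quaternionic Hermitian space~$S$.  Its moment map is given by
$\inp{\mu_i^S(v)}a=\frac12\omega_i(av,v)$.

Let $\Gamma$ be the trace-free part of the matrix $(\inp{\mu_i}{\mu_j})$.
Two of its components form the $K$-invariant, $I_1$-holomorphic function
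\begin{equation*}
  h=\inp{\mu_2+\ii\mu_3}{\mu_2+\ii\mu_3}
  =|\mu_2|^2-|\mu_3|^2+2\ii\inp{\mu_2}{\mu_3}.
\end{equation*}

We call $M$ a \emph{permuting $K$-manifold} if, in addition, $\SP(1)$ acts
isometrically, commuting with~$K$, and its generators satisfy
\begin{equation}
  \label{eq:R}
  [R_i,R_j]=R_k,\qquad L_{R_i}\omega_i=0,\qquad
  L_{R_i}\omega_j=\omega_k=-L_{R_j}\omega_i.
\end{equation}
The forms $\omega_i$ are then exact.  By averaging, we take $\mu$ to be
$\SP(1)$-equivariant, so $R_i\mu_i=0$ and $R_i\mu_j=\mu_k=-R_j\mu_i$.  Now
$\Gamma$ transforms in the irreducible five-dimensional representation
of~$\SP(1)$.  It therefore vanishes identically if it is constant, or if
$h$ vanishes identically.

\subsection{Orbits and Normal Spaces}
At each point of~$M$, let $V$ be the tangent space to the $K$-orbit and
put $N=V^\perp$.  Note that $(V+I_\zeta V)^\perp=N\cap I_\zeta N$.  The
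\emph{complex cohomogeneity} is the least complex codimension of $V+I_1V$.
It is attained on a dense open set.

\begin{lemma}
  \label{lem:three}
  Let $P$ be a real subspace of a quaternionic vector space.  If $\dim
  P\leqslant3$ and both $P\cap I_1P$ and $P\cap I_2P$ are non-zero, then
  $P=(\im\Ha)v$ for some $v\ne0$.
\end{lemma}

\begin{proof}
  The two intersections are planes in~$P$, so they share a vector $w\ne0$.
  Then $w$, $I_1w$ and $I_2w$ are a basis of~$P$, and we take $v=I_3w$.
\end{proof}

\begin{lemma}
  \label{lem:split}
  If $V+I_1V$ is quaternionic and of constant dimension on an open set,
  then it is parallel there.
\end{lemma}

\begin{proof}
  The fields $X_a$ and $I_1X_a$ span a Lie algebra, so $V+I_1V$ is
  integrable.  Its orthogonal complement is $\ker d\mu$, which is also
  integrable.  The leaves of both foliations are complex for $I_1$
  and~$I_2$, and so are totally geodesic.  Two orthogonal, complementary,
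  totally geodesic foliations are parallel.
\end{proof}

\begin{lemma}
  \label{lem:flat}
  Suppose $K$ fixes~$p$, and every $K$-invariant holomorphic polynomial on
  $\Sigma=(T_pM,I_1)$ is constant.  Then $M$ is flat.
\end{lemma}

\begin{proof}
  We have $T_pM\otimes\C=\Sigma\otimes\C^2$, with $K$ acting trivially
  on~$\C^2$ and $\Sigma\cong\Sigma^*$.  The Bianchi identities say that the
  curvature~$\mathcal R$ lies in $\Sym^4\Sigma$ and that $\nabla\mathcal R$
  lies in $\Sym^5\Sigma\otimes\C^2$ (see~\cite{Salamon}).  If $M$ is not
  flat, then by analyticity there is a least~$m$ with $\nabla^m\mathcal
  R\ne0$ at~$p$.  This tensor is symmetric in the $m$ derivatives, and
  hence in all of its $m+4$ indices from~$\Sigma$.  So it gives a non-zero
  invariant in $\Sym^{m+4}\Sigma$.
\end{proof}

The next result divides actions of low cohomogeneity into two classes.

\begin{proposition}
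  \label{prop:types}
  \leavevmode
  \begin{enumerate}
  \item[(i)] If $K$ has cohomogeneity at most two, or if it has
    cohomogeneity three and $\dim M>4$, then $\Gamma$ is constant.
  \item[(ii)] Let $M$ be a simply connected, irreducible, permuting
    $K$-manifold with $\dim M>4$.  If $K$ has cohomogeneity at most five,
    then the complex cohomogeneity is at most one.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) Suppose $d\Gamma\ne0$ at a point~$x$ of a principal orbit.  A
  non-zero trace-free quadratic form on~$\R^3$ restricts to a multiple of
  the metric on only finitely many planes.  After a change of frame, we may
  therefore assume that $h$ and its analogue for~$I_2$ both have non-zero
  differential at~$x$.  The gradients of $\re h$ and $\im h$ lie in $N\cap
  I_1N$, and similarly for~$I_2$.  By Lemma~\ref{lem:three},
  $N=(\im\Ha)v$.  So the cohomogeneity is three and $V=\R v\oplus(\Ha
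  v)^\perp$.

  The kernel of $\omega_\zeta$ on~$V$ is now $\R v$ for every~$\zeta$.
  By~\eqref{eq:mu}, the centraliser of $\mu_\zeta(x)$ is $\{a:X_a(x)\in\R
  v\}$, which does not depend on~$\zeta$.  In particular, the $\mu_i(x)$
  lie in one Cartan subalgebra.  Every root vanishes on $\mu_\zeta(x)$ for
  some~$\zeta$, and hence for all~$\zeta$.  Thus the centraliser is~$\lk$,
  which gives $V=\R v$ and $\dim M=4$.

  (ii) Suppose not.  As $\SP(1)$ permutes the complex structures, each
  $N\cap I_iN$ has real dimension at least four at every point.  On
  principal orbits $\dim N\leqslant5$, so these three spaces share a vector
  $v\ne0$.  Then $\Ha v\subset N$, and $N\cap I_1N=\Ha v$ because its
  dimension is even.  Thus $V+I_1V$ is quaternionic of codimension four,
  and Lemma~\ref{lem:split} contradicts irreducibility.
\end{proof}

\section{Actions with Constant Quadratic Invariants}
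\label{sec:constant}
In this section $M$ is complete and $\Gamma$ is constant.  We take the
inner product on~$\lk$ to be a \emph{trace form}, that is, $-\tr(ab)$ in a
faithful unitary representation.  The functions $|\mu_\zeta|^2$ differ by
constants, so
\begin{equation*}
  Y=\tfrac12\nabla|\mu_\zeta|^2=I_\zeta X_{\mu_\zeta}
\end{equation*}
is independent of~$\zeta$.  From~\eqref{eq:mu} we get Nahm's equations
\begin{equation}
  \label{eq:Nahm-flow}
  Y\mu_i=d\mu_i(I_jX_{\mu_j})=[\mu_j,\mu_k].
\end{equation}

\begin{proposition}
  \label{prop:constant}
  The vector field $Y$ has a zero.  Let $p$ be any zero and put
  $\tau=\mu(p)$.
  \begin{enumerate}
  \item[(i)] The $\tau_i$ commute, and the stabiliser of~$p$ is their
    common centraliser~$L$.
  \item[(ii)] The slice representation at~$p$ is $\lm\oplus S$, where
    $\lm=\lf^\perp\subset\lk$ and $S$ is the quaternionic subspace
    of~$T_pM$ on which the $\tau_i$ act trivially.
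  \item[(iii)] If $S=0$ and $M$ is simply connected, then $M$ is determined
    up to isometry by $K$, its inner product and~$\tau$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  As $Y$ is the gradient of a non-negative function on a complete manifold,
  its integral curves exist for all $t\leqslant0$.  Along such a curve, the
  matrix $\beta=\mu_2+\ii\mu_3$ satisfies $\dot\beta=[\ii\mu_1,\beta]$, so
  its eigenvalues $\lambda_m$ are constant.  Put
  $u=|\mu_2|^2+|\mu_3|^2-\sum|\lambda_m|^2$.  Henrici's
  inequality~\cite{Henrici} states that, for the Hilbert-Schmidt norm,
  \begin{equation*}
    0\leqslant\|\beta\|^2-\textstyle\sum|\lambda_m|^2
    \leqslant C\|[\beta,\beta^*]\|,
  \end{equation*}
  where $C$ depends only on the size of the matrix.  Since
  $[\beta,\beta^*]=2\ii[\mu_2,\mu_3]$, we find that
  \begin{equation*}
    \dot u=4|Y|^2=4\inp{\mu_1}{[\mu_2,\mu_3]},\qquad
    \ddot u=4\textstyle\sum_i|[\mu_j,\mu_k]|^2\geqslant cu^2
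  \end{equation*}
  for some $c>0$.  So $u$ is non-negative, non-decreasing and convex, and
  both $u$ and~$\dot u$ tend to zero as $t\to-\infty$.  Integration gives
  $\dot u^2\geqslant\frac23cu^3$.  If the curve is not constant, then its
  length is at most a multiple of $\int_0^{u(0)}u^{-3/4}du$.  This is
  finite, so the curve converges to a zero of~$Y$.

  At a zero~$p$, the $\tau_i$ commute by~\eqref{eq:Nahm-flow}, and
  $X_{\tau_i}(p)=0$.  The torus generated by the $\tau_i$ thus acts
  on~$T_pM$.  Write
  \begin{equation*}
    T_pM=S\oplus\bigoplus_wT_w,\qquad \lk=\lf\oplus\bigoplus_w\lm_w,
  \end{equation*}
  where $w\in\R^3\setminus\{0\}$ is defined up to sign and
  $(\tau_1,\tau_2,\tau_3)$ has joint eigenvalues $\pm\ii w$ on $T_w$
  and~$\lm_w$.  The symmetric operator $A=(\nabla Y)_p$ and the
  maps~$d\mu_i$ respect these decompositions.  In any frame, and for
  each~$i$,
  \begin{equation}
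    \label{eq:A-constant}
    Av=I_i\bigl(X_{d\mu_i(v)}+\tau_iv\bigr),\qquad
    g(Av,v)=|d\mu_i(v)|^2+\omega_i(\tau_iv,v).
  \end{equation}

  For $a\in\lf$, the vector $v=I_1X_a(p)$ lies in~$S$, and
  $d\mu_2(v)=-[a,\tau_3]=0$.  By~\eqref{eq:A-constant}, $d\mu_1(v)=0$ too.
  Hence $|X_a(p)|^2=\inp{d\mu_1(v)}a=0$.  As $L$ is connected and $\mu$ is
  equivariant, this proves~(i).

  On $T_w$, use a frame in which $w=(|w|,0,0)$.  Then
  $g(Av,v)=|d\mu_2(v)|^2$, and $d\mu_2\colon T_w\to\lm_w$ is onto because
  its adjoint $a\mapsto I_2X_a(p)$ is injective.  If $Av=0$, then
  $\tau_1v\in V$ by~\eqref{eq:A-constant}.  But $\tau_1$ is invertible
  on~$T_w$ and preserves~$V$, so $v\in V$.  Conversely, $A$ vanishes
  on~$V$.  It follows that $A$ is positive definite on $N\cap T_w$, and
  that $d\mu_2$ maps this space isomorphically to~$\lm_w$.  This
  proves~(ii).

  Now suppose $S=0$.  The unstable manifold~$U$ of~$p$ is tangent to~$N$,
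  and $K\times_LU$ models a neighbourhood of the orbit~$Kp$.  The
  linearisation of~\eqref{eq:Nahm-flow} at~$\tau$ is zero on
  $\lf\otimes\R^3$.  On $\lm_w\otimes\R^3$ it has eigenvalues $0$ and
  $\pm|w|$, each of multiplicity $\dim\lm_w$.  So the strong unstable
  manifold of~$\tau$ has the same dimension as~$U$, and $\mu$ identifies
  the germs of these two manifolds.  Given a second manifold $M'$ with the
  same data, we obtain an equivariant diffeomorphism~$\Theta$ between
  neighbourhoods of the two orbits, with $\mu'\circ\Theta=\mu$.

  Choose a frame in which each $\ad(\tau_j+\ii\tau_k)$ is invertible
  on~$\lm^\C$.  At~$p$, the differential of $\mu_j+\ii\mu_k$ sends
  $X_a+I_iX_b$ to $[a+\ii b,\tau_j+\ii\tau_k]$.  As $\dim M=2\dim\lm$, we
  see that near~$p$ we have $TM=V+I_iV$ and that $\mu_j+\ii\mu_k$ is an
  $I_i$-holomorphic immersion.  Thus $\Theta$ preserves each~$I_i$.  It
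  also preserves~$g$, since $g(I_iX_a,\cdot)=d\inp{\mu_i}a$.  Hence it
  extends to an isometry $M\to M'$.
\end{proof}

\begin{proposition}
  \label{prop:fixed}
  If $K$ fixes a point~$p$, but no non-zero vector in~$T_pM$, then $M$ is
  flat.
\end{proposition}

\begin{proof}
  The point $p$ is a zero of~$Y$ with $\lm=0$, so $T_pM=S$.  The $\tau_j$
  therefore act trivially on~$M$, and the functions $\inp{\mu_i}{\tau_j}$
  are constant.  Replacing $\mu$ by $\mu-\tau$, we may assume that $\tau=0$
  and $\Gamma=0$.  The leading term of~$\mu$ at~$p$ is~$\mu^S$, so
  $\Gamma=0$ for the linear action on~$S$ as well.

  Suppose $f$ is a non-constant, homogeneous, invariant holomorphic
  polynomial on $(S,I_1)$.  The set $f^{-1}(1)$ is $K^\C$-invariant, so a
  point~$v$ of least norm in it has $\mu_1^S(v)=0$.  As $\Gamma=0$, we get
  $\mu^S(v)=0$.  Proposition~\ref{prop:constant}(i), applied to~$S$, shows
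  that $K$ fixes~$v$, which is a contradiction.  Now use
  Lemma~\ref{lem:flat}.
\end{proof}

\section{Potentials Depending on the Moment Map}
\label{sec:potentials}
Let $M$ be a permuting $K$-manifold, not necessarily complete, and fix any
invariant inner product on~$\lk$.  For $\ell\in\R$, put $W_i=R_i+\ell
X_{\mu_i}$.

\begin{definition}
  We say that $M$ has \emph{level}~$\ell$ if
  \begin{equation}
    \label{eq:level}
    I_1W_1=I_2W_2=I_3W_3.
  \end{equation}
  We then write $Y$ for this vector field.
\end{definition}

Using the action of~$\SP(1)$, one of the equalities~\eqref{eq:level}
implies the other.  The field $Y=\frac13\sum I_iW_i$ is invariant under
$K\times\SP(1)$.  If $M$ has two different levels, then the $|\mu_i|^2$
have the same gradient, and so $\Gamma=0$.  Conversely, if $\Gamma=0$ and
$M$ has one level, then it has every level.  Rescaling the inner product
rescales~$\mu$, so a positive level may be normalised to be one.

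Define a function on $\lk\otimes\R^3$ by
\begin{equation*}
  \psi(\delta)=\tfrac12\textstyle\sum_i|\delta_i|^2
  +\ell\inp{\delta_1}{[\delta_2,\delta_3]}.
\end{equation*}

\begin{lemma}
  If $M$ has level~$\ell$, then
  \begin{align}
    \label{eq:Y-mu}
    Y\mu_i&=\mu_i+\ell[\mu_j,\mu_k],\quad\text{that is,}\quad
    Y\mu=(\nabla\psi)\circ\mu,\\
    \label{eq:Y-omega}
    L_Y\omega_i&=\omega_i+\ell\langle d\mu_j\wedge d\mu_k\rangle,\\
    \label{eq:Y-norm}
    d|Y|^2&=Y^\flat+\ell\,d(\psi\circ\mu).
  \end{align}
\end{lemma}

\begin{proof}
  By~\eqref{eq:mu}, $Y\mu_i=d\mu_i(I_jW_j)=d\mu_k(W_j)$, which
  is~\eqref{eq:Y-mu}.  Similarly,
  \begin{equation*}
    \iota_Y\omega_i=\iota_{W_j}\omega_k
    =\iota_{R_j}\omega_k+\ell\inp{\mu_j}{d\mu_k},
  \end{equation*}
  and the exterior derivative of this is~\eqref{eq:Y-omega}.  The form
  $Y^\flat=\iota_{W_1}\omega_1$ is closed, so $L_YY^\flat=d|Y|^2$.  The
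  invariance of~$Y$ gives $[Y,W_1]=\ell X_{Y\mu_1}$.  Also $W_1=-I_1Y$, so
  $d\mu_2(W_1)=Y\mu_3$ and $d\mu_3(W_1)=-Y\mu_2$.  Hence
  \begin{equation*}
    L_YY^\flat=\iota_{W_1}L_Y\omega_1+\iota_{[Y,W_1]}\omega_1
    =Y^\flat+\ell\textstyle\sum_i\inp{Y\mu_i}{d\mu_i},
  \end{equation*}
  and \eqref{eq:Y-norm} follows from~\eqref{eq:Y-mu}.
\end{proof}

\begin{remark}
  By~\eqref{eq:Y-norm}, the function $\rho=2|Y|^2-2\ell\,\psi\circ\mu$ has
  gradient~$2Y$.  So $\rho-\ell|\mu_j|^2$ has gradient $2I_jR_j$, and it is
  a K\"ahler potential for each complex structure orthogonal
  to~$I_j$~\cite{HKLR}.  When $\ell=0$, the function $\rho$ is a
  hyperK\"ahler potential in the sense of~\cite{Swann}.  The potentials of
  Kronheimer's metrics on nilpotent orbits, such as those computed
  in~\cite{KS}, have every level, since $\Gamma=0$ there.
\end{remark}

The function $q$ in the next proof is a form of the known obstruction to
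the existence of a hyperK\"ahler potential (compare~\cite{BGM}).  The point
is that it must be proportional to~$h$.

\begin{proposition}
  \label{prop:existence}
  A permuting $K$-manifold of complex cohomogeneity at most one, on which
  $\Gamma$ is not identically zero, has a level.
\end{proposition}

\begin{proof}
  Let $\alpha$ be the contraction of $R_2+\ii R_3$ with
  $\omega_2+\ii\omega_3$.  This is a $(1,0)$-form for~$I_1$.
  From~\eqref{eq:R} and the equivariance of~$\mu$, we have
  \begin{equation*}
    d\alpha=0,\qquad L_{R_1}\alpha=-2\ii\alpha,\qquad
    \alpha(X_a)=0,\qquad R_1h=-2\ii h.
  \end{equation*}
  So $q=\frac\ii2\alpha(R_1)$ satisfies $dq=\alpha$ and $R_1q=-2\ii q$.
  Both $dq$ and $dh$ annihilate $V+I_1V$, and hence $dq\wedge dh=0$.
  Contracting with~$R_1$ gives $q\,dh=h\,dq$.  As $h$ is a non-zero
  holomorphic function, $q=-\frac12\ell h$ for some constant $\ell\in\C$.
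  An element of~$\SP(1)$ that rotates~$\R^3$ through~$\pi$ about the second
  axis takes $\alpha$ to~$\bar\alpha$ and $h$ to~$\bar h$, so $\ell$ is
  real.  The real part of $\alpha=-\frac12\ell\,dh$ is the equation
  $I_2W_2=I_3W_3$.
\end{proof}

Along an integral curve of~$Y$, equations \eqref{eq:Y-mu}
and~\eqref{eq:Y-norm} give the monotonicity formula
\begin{equation}
  \label{eq:monotone}
  \frac d{dt}\bigl(e^{-t}|Y|^2\bigr)=\ell\,e^{-t}|\dot\mu|^2.
\end{equation}
This takes the place of any hypothesis at infinity.

\begin{proposition}
  \label{prop:negative}
  A complete permuting $K$-manifold of level $\ell\leqslant0$ is flat.
\end{proposition}

\begin{proof}
  Suppose $\ell<0$.  By~\eqref{eq:monotone}, $|Y|=O(e^{t/2})$ for
  $t\geqslant0$, so integral curves exist for all positive time.  Moreover,
  $\int_0^\infty e^{-t}|\dot\mu|^2dt$ is finite.  The Cauchy-Schwarz
  inequality gives $|\mu|=O(e^{t/2})$, and so $h=O(e^t)$.
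  But \eqref{eq:Y-mu} implies that $\dot h=2h$.  Thus $h$ vanishes
  identically, $\Gamma=0$, and $M$ also has level zero.

  If $\ell=0$, then $L_Yg=g$ by~\eqref{eq:Y-omega}, so the norm of the
  curvature along an integral curve is proportional to~$e^{-t}$.
  By~\eqref{eq:monotone}, the curve converges as $t\to-\infty$.  Hence the
  curvature vanishes.
\end{proof}

\section{The Models}
\label{sec:models}
Fix $K$ and an invariant inner product on~$\lk$.  A \emph{datum}
$(H,\sigma,S)$ consists of a triple $\sigma\in\lk\otimes\R^3$ with
$[\sigma_j,\sigma_k]=-\sigma_i$, a closed subgroup~$H$ of~$K$
centralising~$\sigma$, and a quaternionic representation~$S$ of~$H$.  The
triple $\sigma$ makes $\lk^\C$ into an $\mathfrak{su}(2)$-module, and we
write $\nu$ for its number of irreducible summands.

Consider maps $T=(T_0,T_1,T_2,T_3)\colon(0,1]\to\lk\otimes\Ha$ such that
$T_0$ and $T_i-\sigma_i/s$ extend continuously to $s=0$.  We use the
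$L^2$-metric, and the complex structures given by left multiplication, so
that $I_1(a_0,a_1,a_2,a_3)=(-a_1,a_0,-a_3,a_2)$.  Put $D=d/ds-\ad T_0$.  An
infinitesimal gauge transformation $u\colon[0,1]\to\lk$ acts by
\begin{equation*}
  (Du,[u,T_1],[u,T_2],[u,T_3]).
\end{equation*}
The hyperK\"ahler quotient by the gauge transformations that are trivial at
both ends is the moduli space $\mathcal N_\sigma$ of solutions to Nahm's
equations
\begin{equation*}
  DT_i=[T_j,T_k].
\end{equation*}
This is a smooth hyperK\"ahler manifold, biholomorphic to the product
of~$K^\C$ with a Slodowy slice
\cite{Kronheimer-cotangent,Bielawski-actions}, and so it has real dimension
$2(\dim\lk+\nu)$.  Its metric is complete
\cite[Theorem~1.1]{Bielawski-slices}.

The group $K$ acts on $\mathcal N_\sigma$ through the value of a gauge
transformation at $s=1$, with moment map $\mu_i=T_i(1)$.  The group $H$
acts freely through the value at $s=0$, and its moment map is minus the
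$\lh$-component of $T_i$ at $s=0$.  There is a permuting action of~$\SP(1)$
commuting with both.  Its generator~$R_1$ is the sum of the rotation
$(0,0,T_3,-T_2)$ and a gauge transformation with $u(0)=\sigma_1$ and
$u(1)=0$, which restores the residues.  On~$S$, we let $K$ act trivially
and put $R_i=-\frac12I_iv$.  Define
\begin{equation*}
  M(H,\sigma,S)=(\mathcal N_\sigma\times S)/\!\!/\!\!/H
\end{equation*}
to be the hyperK\"ahler quotient at moment map value zero.  As $H$ is
compact and acts freely, this is smooth and complete.  It inherits an
action of $K\times\SP(1)$.  Rescaling the inner product on~$\lk$ changes it
by a homothety.  We will see in the next section that it is connected.

\begin{proposition}
  \label{prop:models}
  The manifold $M(H,\sigma,S)$ has level one.  The zeros of~$Y$ form the
  $K$-orbit of the point $p_0$ given by $T_0=0$, $T_i=\sigma_i/s$ and
  $v=0$.  This point has stabiliser~$H$, and $\mu(p_0)=\sigma$.
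\end{proposition}

\begin{proof}
  The field $W_1=R_1+X_{\mu_1}$ is represented by the rotation together
  with any gauge transformation that has $u(0)=\sigma_1$ and $u(1)=T_1(1)$.
  Take $u=sT_1$.  By Nahm's equations, $Du$ is continuous at $s=0$, and
  \begin{equation*}
    W_1=\bigl(D(sT_1),0,D(sT_3),-D(sT_2);\,-\tfrac12I_1v\bigr).
  \end{equation*}
  Thus $W_1=-I_1Y$, where
  \begin{equation*}
    Y=\bigl(0,D(sT_1),D(sT_2),D(sT_3);\,\tfrac12v\bigr),
  \end{equation*}
  and similarly $W_2=-I_2Y$ and $W_3=-I_3Y$.  All three vectors $I_iY$ are
  tangent to the zero set of the moment maps.  Hence $Y$ is orthogonal to
  the quaternionic span of the orbit directions, and the
  identities~\eqref{eq:level} descend to the quotient.  The statement about
  zeros follows on using the gauge transformations that are trivial at
  $s=0$ to set $T_0=0$.  A gauge transformation preserving $T_0=0$ is
  constant, so the stabiliser of~$p_0$ is~$H$.
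\end{proof}

For $K=H=\Un(1)$ we have $\mathcal N_0=\R^3\times S^1$.  If $S=\Ha^n$ with
all weights equal to one, then $M(H,0,S)$ is the \emph{Taubian-Calabi
space}~\cite{GRG}.

\section{Complete Manifolds of Positive Level}
\label{sec:positive}
In this section $\ell=1$.  The critical points of~$\psi$ are then the
triples $\sigma$ with $[\sigma_j,\sigma_k]=-\sigma_i$, and the Hessian at
such a point is
\begin{equation*}
  (B\delta)_i=\delta_i+[\sigma_j,\delta_k]+[\delta_j,\sigma_k].
\end{equation*}
Let $r_1\delta=(0,\delta_3,-\delta_2)$, etc.  The operators
$\ad\sigma_i+r_i$ generate a diagonal action of~$\SP(1)$ on
$\lk\otimes\R^3$.  We recall the following computation
(compare~\cite{Kronheimer-nilpotent}).

\begin{lemma}
  \label{lem:B}
  The kernel of~$B$ is $[\lk,\sigma]$, and its positive eigenvalues are at
  least one.  The sum $B_+$ of the positive eigenspaces has, after
  complexification, one summand of spin $m+1$ for each summand of spin~$m$
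  in~$\lk^\C$.  In particular, $\dim B_+=\dim\lk+2\nu$.
\end{lemma}

\begin{proof}
  We have $B=1-\sum\ad\sigma_i\otimes r_i$.  Consider the component of
  spin~$m'$ in the tensor product of~$\R^3$ with a summand of spin~$m$.
  Comparing Casimir operators shows that $B$ acts on it by
  $\frac12\bigl(m'(m'+1)-m(m+1)\bigr)$.  For $m'=m+1$, $m$ and $m-1$, this
  is $m+1$, $0$ and~$-m$.  The case $m'=m$ occurs exactly when $m>0$, so
  the kernel has the same dimension as its subspace $[\lk,\sigma]$.
\end{proof}

Let $M$ have level one and let $p$ be a zero of~$Y$.  By~\eqref{eq:Y-mu},
$\sigma=\mu(p)$ is a critical point of~$\psi$.  Let $H$ be the stabiliser
of~$p$ in~$K$, and let $S$ be the orthogonal complement in~$T_pM$ of the
quaternionic span of~$V$.  We call $(H,\sigma,S)$ the \emph{datum at~$p$}.
The Killing fields $R_i'=R_i+X_{\sigma_i}$ vanish at~$p$.  So $Kp$ is an
orbit of $K\times\SP(1)$, with stabiliser isomorphic to $H\times\SP(1)$.

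\begin{lemma}
  \label{lem:zero}
  There is an orthogonal decomposition $T_pM=V\oplus S\oplus E$ such that
  $A=(\nabla Y)_p$ is zero on~$V$, is $\frac12$ on~$S$, and has eigenvalues
  at least one on~$E$.  The map $d\mu$ is an $H\times\SP(1)$-equivariant
  isomorphism from~$E$ to the orthogonal complement of $\lh\otimes\R^3$
  in~$B_+$.  The group $\SP(1)$ acts on~$S$ by quaternionic scalars.
\end{lemma}

\begin{proof}
  The operator $A$ is symmetric, since $Y$ is a gradient.  Differentiating
  \eqref{eq:level}, \eqref{eq:Y-mu} and~\eqref{eq:Y-norm} at~$p$, we get
  \begin{gather}
    \label{eq:A}
    Av=I_i\bigl(\nabla_vR_i'+X_{d\mu_i(v)}\bigr),\\
    \notag
    d\mu\circ A=B\circ d\mu,\qquad 2A^2=A+d\mu^*\circ B\circ d\mu.
  \end{gather}
  If $Av=\lambda v$ with $\lambda\ne0$, these give
  $(2\lambda-1)|v|^2=|d\mu(v)|^2$.  So either $\lambda=\frac12$ and
  $d\mu(v)=0$, or $\lambda>\frac12$ and $d\mu$ is injective on the
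  eigenspace.  In the second case $\lambda$ is an eigenvalue of~$B$, and
  hence $\lambda\geqslant1$.  Let $E$ be the sum of these latter
  eigenspaces.  Then $d\mu$ embeds $E$ in~$B_+$.

  Next we show that $\ker A=V$.  By invariance, $V\subset\ker A$.  If
  $Av=0$, then $d\mu(v)\in\ker B=d\mu(V)$, so we may assume that
  $d\mu(v)=0$.  Equation~\eqref{eq:Y-omega} now gives
  $\omega_1(Aw,v)=\omega_1(w,v)$ for all~$w$, that is, $AI_1v=I_1v$.
  By~\eqref{eq:A}, $\nabla_vR_1'=0$.  As $R_1'$ preserves~$I_1$, we also
  have $\nabla_{I_1v}R_1'=0$.  Applying \eqref{eq:A} to~$I_1v$, we find
  that $I_1v=I_1X_a(p)$ with $a=d\mu_1(I_1v)$.  So $v\in V$.

  It follows that the $\frac12$-eigenspace is $V^\perp\cap\ker d\mu=S$.  On
  this space, \eqref{eq:A} reads $\nabla_vR_i'=-\frac12I_iv$.

  The image of~$d\mu$ is orthogonal to $\lh\otimes\R^3$, on which $B=1$.
  Conversely, suppose $\delta\in B_+$ is orthogonal to~$d\mu(E)$.  Then it
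  is orthogonal to the whole image of~$d\mu$, so $\sum
  I_iX_{\delta_i}(p)=0$.  By~\eqref{eq:mu}, the squared length of this
  vector is
  \begin{equation*}
    \textstyle\sum_i|X_{\delta_i}|^2
    +2\sum_i\inp{\sigma_i}{[\delta_j,\delta_k]}
    =\sum_i|X_{\delta_i}|^2+\inp{(B-1)\delta}\delta.
  \end{equation*}
  The last term is non-negative by Lemma~\ref{lem:B}.  Hence each
  $X_{\delta_i}$ vanishes at~$p$, and $\delta\in\lh\otimes\R^3$.
\end{proof}

\begin{theorem}
  \label{thm:level}
  Let $K$ be a compact connected Lie group with an invariant inner product
  on its Lie algebra.  The assignment $(H,\sigma,S)\mapsto M(H,\sigma,S)$
  is a bijection from conjugacy classes of data to isomorphism classes of
  complete permuting $K$-manifolds of level one.  The manifold
  $M(H,\sigma,S)$ is equivariantly diffeomorphic to $K\times_H(S\oplus E)$.
\end{theorem}

Here an isomorphism is a $K\times\SP(1)$-equivariant isometry preserving
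each complex structure, and $S$ is taken up to equivalence.

\begin{proof}
  Let $M$ be complete of level one, and write $\phi_t$ for the flow of~$Y$.
  By~\eqref{eq:monotone}, $|Y|\circ\phi_t\leqslant e^{t/2}|Y|$ for
  $t\leqslant0$.  So the flow exists for all negative time, and each
  integral curve converges to a zero as $t\to-\infty$.  By
  Lemma~\ref{lem:zero}, each $K$-orbit of zeros is a local minimum
  of~$\rho$ that is non-degenerate in the sense of Bott.  The basins of
  these orbits are open and disjoint, and they cover~$M$.  Hence there is
  just one such orbit~$Kp$, and $M$ is equivariantly diffeomorphic to its
  normal bundle.  In particular, the datum of~$M$ is well defined up to
  conjugacy.

  The same argument shows that each component of $M(H,\sigma,S)$ contains a
  zero, so this manifold is connected by Proposition~\ref{prop:models}.
  At~$p_0$, the factor~$S$ is orthogonal to the quaternionic span of~$V$.
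  By Lemmas \ref{lem:B} and~\ref{lem:zero},
  \begin{equation*}
    \dim V+\dim E=2(\dim\lk+\nu)-4\dim\lh=\dim M(H,\sigma,S)-\dim S.
  \end{equation*}
  So the datum at~$p_0$ is $(H,\sigma,S)$.  It remains to prove that the
  datum determines~$M$.

  Let $U$ be a small $H$-invariant ball about~$p$ in its unstable manifold.
  Choose $H$-equivariant coordinates $(\xi,y)\colon U\to S\oplus E$,
  centred at~$p$, whose differential at~$p$ is the identity.  Then
  $Y\xi=\frac12\xi+f_1$ and $Yy=Ay+f_2$, where $f_1$ and $f_2$ vanish to
  second order at~$p$.  Fix $0<\varepsilon<\frac14$.  For $U$ small,
  Gronwall's inequality shows that $\phi_t$ and each of its derivatives are
  $O(e^{(1/2-\varepsilon)t})$ as $t\to-\infty$.  So $f_1\circ\phi_t$,
  $f_2\circ\phi_t$ and their derivatives are $O(e^{(1-2\varepsilon)t})$.
  We may therefore replace $\xi$ by the smooth function
  \begin{equation*}
    \lim_{t\to-\infty}e^{-t/2}\xi\circ\phi_t
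    =\xi-\int_{-\infty}^0e^{-t/2}f_1\circ\phi_t\,dt,
  \end{equation*}
  and assume that $Y\xi=\frac12\xi$.  As $A\geqslant1$ on~$E$, variation of
  constants gives $y\circ\phi_t=O(e^{(1-2\varepsilon)t})$ in the
  $C^1$-norm.  Thus, in these coordinates,
  \begin{equation}
    \label{eq:limit}
    e^{-t/2}\phi_t\longrightarrow(\xi,0)\quad\text{in $C^1$, as
    $t\to-\infty$.}
  \end{equation}

  Let $\mathcal U$ be the local strong unstable manifold of~$\sigma$ for the
  gradient flow of~$\psi$.  It is tangent to~$B_+$, and $\mu$ maps $U$ into
  it by~\eqref{eq:Y-mu}.  Let $\pr$ be the orthogonal projection to~$\lh$,
  applied to each component.  As $H$ centralises~$\sigma$, we have
  $\pr\sigma=0$ and
  $\pr[\delta_j,\delta_k]=\pr[\delta_j-\sigma_j,\delta_k-\sigma_k]$.  So
  $\pr\dot\delta=\pr\delta+O(|\delta-\sigma|^2)$ along the flow.  The
  argument used for~$\xi$, with $\frac12$ replaced by~$1$, shows that
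  \begin{equation*}
    \kappa(\delta)=\lim_{t\to-\infty}e^{-t}\pr\delta(t)
  \end{equation*}
  defines a smooth map $\mathcal U\to\lh\otimes\R^3$ with
  $d\kappa_\sigma=\pr$.  Now $\pr\mu$ vanishes to second order at~$p$, and
  its quadratic part on~$S$ is~$\mu^S$.  Hence \eqref{eq:limit} gives
  $\kappa\circ\mu=\mu^S\circ\xi$, and $(\xi,\mu)$ maps $U$ to
  \begin{equation*}
    \mathcal P=\{(v,\delta)\in S\times\mathcal U:\kappa(\delta)=\mu^S(v)\}.
  \end{equation*}
  Near $(0,\sigma)$, this is a manifold with tangent space
  $S\oplus(B_+\cap\ker\pr)$.  By Lemma~\ref{lem:zero}, the map $(\xi,\mu)$
  is a diffeomorphism of germs.  It carries $Y$ to
  $(\frac12v,\nabla\psi)$.  Note that $\mathcal P$ and this vector field
  depend only on the datum.

  Suppose $M'$ has the same datum as~$M$.  Identifying both $U$ and $U'$
  with~$\mathcal P$ and extending $K$-equivariantly, we get a
  diffeomorphism~$\Theta$ between tubular neighbourhoods of $Kp$ and~$Kp'$.
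  It preserves $\mu$ and~$Y$, and $d\Theta_p$ is the identity on~$S$.  Put
  $\gamma=\omega_i-\Theta^*\omega_i'$.  As the moment maps agree,
  $\iota_{X_a}\gamma=0$, and $L_Y\gamma=\gamma$ by~\eqref{eq:Y-omega}.
  On~$U$, equation~\eqref{eq:limit} gives
  \begin{equation*}
    \gamma=\lim_{t\to-\infty}e^{-t}\phi_t^*\gamma=\xi^*(\gamma_p|_S)=0.
  \end{equation*}
  Since $TM=V+TU$ along~$U$, we conclude that $\gamma=0$.  So $\Theta$
  preserves the three K\"ahler forms, and hence also $g$, $I_i$ and
  $R_i=-I_iY-X_{\mu_i}$.

  The tubular neighbourhoods have the same fundamental groups as $M$
  and~$M'$.  A lift of~$\Theta$ therefore extends to an isometry of the
  universal covers that intertwines the deck transformations.  The
  resulting isometry $M\to M'$ is an isomorphism, by analyticity.
\end{proof}

\begin{corollary}
  \label{cor:hypersurface}
  Let $M$ be a complete permuting $K$-manifold of complex cohomogeneity at
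  most one, and fix a trace form on~$\lk$.  Then either $M$ is flat, or it
  is isomorphic to some $M(H,\sigma,S)$ defined using a positive multiple
  of that form.
\end{corollary}

\begin{proof}
  If $\Gamma$ is not identically zero, then this follows from Propositions
  \ref{prop:existence} and~\ref{prop:negative} and
  Theorem~\ref{thm:level}.  If $\Gamma=0$, take $p$ as in
  Proposition~\ref{prop:constant}.  For generic~$\zeta$, the exact form
  $\omega_\zeta$ is non-degenerate on the compact orbit $Kp=K/L$.  So $K$
  fixes~$p$.  By Bochner's theorem, the action is linear in suitable
  $I_1$-holomorphic coordinates at~$p$.  The fixed subspace of~$T_pM$ thus
  has complex dimension at most one.  Being quaternionic, it is zero, and
  Proposition~\ref{prop:fixed} applies.
\end{proof}

\section{Manifolds of Cohomogeneity Two}
\label{sec:two}
We can now carry out the classification.  Let $F$ be an irreducible
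Hermitian symmetric space of compact type.  Biquard \&\
Gauduchon~\cite{BG} give an explicit complete hyperK\"ahler metric
on~$T^*F$, which is Calabi's when $F=\CP(n)$.  The connected isometry group
of~$F$ acts tri-holomorphically, with cohomogeneity equal to the rank
of~$F$, and the circle action on the fibres is isometric.  The spaces~$F$
of rank two are the Grassmannians of two-planes in~$\C^m$ for
$m\geqslant4$, the quadrics of dimension at least three, $\SO(10)/\Un(5)$
and $E_6/\Spin(10)\Un(1)$.

\begin{theorem}
  \label{thm:main}
  Let $M$ be a complete, simply connected, irreducible hyperK\"ahler
  manifold of dimension $4n\geqslant8$.  Then a compact Lie group acts
  isometrically on~$M$ with cohomogeneity at most two if and only if $M$ is
  homothetic to one of the following:
  \begin{enumerate}
  \item[(i)] $T^*F$, where $F$ is an irreducible Hermitian symmetric space
    of compact type, of complex dimension~$n$ and rank one or two;
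  \item[(ii)] the Taubian-Calabi space of dimension~$4n$;
  \item[(iii)] one of the three eight-manifolds $M(H,\sigma,S)$ in
    Table~\ref{tab:eight}.
  \end{enumerate}
\end{theorem}

\begin{table}[htbp]
  \begin{center}
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{lccccc}
      \hline
      Manifold & $K$ & $H$ & $\sigma$ & $S$ & $E$\\
      \hline\hline
      $\SL(2,\C)\times\C$ & $\SU(2)$ & $1$ & $\ne0$ & $0$ & $\R^5$\\
      $T^*(\SL(2,\C)/\C^*)$ & $\SO(3)$ & $\SO(2)$ & $0$ & $0$
      & $\R^2\otimes\R^3$\\
      $\R^8$ & $\SU(2)$ & $\SU(2)$ & $0$ & $\Sym^3\C^2$ & $0$\\
      \hline
    \end{tabular}
    \caption{The exceptional manifolds of cohomogeneity two.  The first is
    Dancer's space.  In each case, $S\oplus E$ is the slice representation
    of $K\times\SP(1)$ at the orbit~$K/H$.}
    \label{tab:eight}
  \end{center}
\end{table}

Let $G$ be a compact connected group of isometries of cohomogeneity at most
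two.  As $M$ has holonomy~$\SP(n)$, its parallel two-forms are spanned by
the~$\omega_i$, and we get a homomorphism $G\to\SO(3)$.  Let $K$ be the
identity component of the kernel, and fix a trace form on~$\lk$.  We treat
separately the cases where the image is and is not all of~$\SO(3)$, and
then prove the converse.

We will use three standard facts.  Firstly, every slice representation has
the same cohomogeneity as~$M$.  So it has at most two irreducible summands,
and if there are two, then the stabiliser is transitive on the product of
their unit spheres.  Secondly, if a compact connected group is transitive
on a simply connected manifold, then so is its commutator subgroup.
Thirdly, let $Q$ be a closed connected subgroup of~$\SP(s)$.  The
classification of transitive actions on spheres \cite[7.13]{Besse} shows
that $Q=\SP(s)$ if $Q$ is transitive on~$S^{4s-1}$, or if $s\geqslant2$ and
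$Q\SP(1)$ is transitive.

\subsection{The Permuting Case}
\label{sec:permuting}
Suppose $G\to\SO(3)$ is onto.  Then $G$ is covered by $K\times\SP(1)$, and
$M$ is a permuting $K$-manifold on which $K$ has cohomogeneity at most
five.  By Proposition~\ref{prop:types}(ii) and
Corollary~\ref{cor:hypersurface}, we have $M=M(H,\sigma,S)$.  The orbit
$K/H$ is simply connected, since it is homotopy equivalent to~$M$.  The
group $H\times\SP(1)$ acts on $S\oplus E$ with cohomogeneity at most two.

If $\sigma\ne0$, then the span of the $\sigma_i$ contributes a
summand~$\R^5$ to~$E$.  On this summand $H$ acts trivially and $\SP(1)$
already has cohomogeneity two.  So $S=0$ and $E=\R^5$.  By Lemmas
\ref{lem:B} and~\ref{lem:zero}, $\lk$ is the sum of $\lh$ and the span of
the~$\sigma_i$.  Now $\lh$ acts trivially on~$T_pM$, so $\lh=0$.  Simple
connectivity gives the first line of Table~\ref{tab:eight}.

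If $\sigma=0$, then $E=\lh^\perp\otimes\R^3$.  Put $d=\dim K/H$.  The
singular values of a $d\times3$ matrix give $\min\{d,3\}$ independent
invariants on~$E$, so $d\leqslant2$.  As $K/H$ is simply connected,
$d\ne1$.  If $d=2$, then $S=0$ and $K/H$ is a two-sphere.  An element
of~$K$ that acts trivially on this sphere acts trivially on~$T_pM$.  So
$K=\SO(3)$, and we have the second line of the table.

We are left with $M=M(K,0,S)$, where $K\subset\SP(S)$ and $K\SP(1)$ has
cohomogeneity at most two on $S=\Ha^n$.  If the cohomogeneity were one,
then $K=\SP(n)$, and $M$ would be flat by Lemma~\ref{lem:flat}.

Suppose $S=S_1\oplus S_2$ is reducible under $K\SP(1)$.  Either $K$ acts
on~$S_m$ as~$\SP(S_m)$, or $S_m=\Ha$ and $K$ acts on it through a group of
dimension at most one.  The latter cannot hold for both summands, since a
group of dimension at most five is not transitive on $S^3\times S^3$.  So
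we may assume that a simple factor~$K_1$ of~$K$ acts on~$S_1$
as~$\SP(S_1)$, and the remaining factors act trivially there.  If $K_1$
acts non-trivially on~$S_2$, then $K=K_1$ and $S_2\cong S_1$.  The inner
product $g(v_1,v_2)$ is then a non-constant invariant on the product of the
spheres.  If $K_1$ acts trivially on~$S_2$, then $M(K,0,S)$ is a Riemannian
product.  Both are impossible.

Thus $K\SP(1)$ is an irreducible linear group of cohomogeneity two.
By~\cite{HL,EH}, such a group is either the connected isotropy group of an
irreducible symmetric space of rank two, or one of the subgroups
$\SO(2)G_2$, $\SO(2)\Spin(7)$, $\SU(2)\SU(m)$ with $m\geqslant3$, $\SU(5)$
and $\Spin(10)$ that have the same orbits as such an isotropy group.  The
only groups on this list with a normal $\SP(1)$ acting by quaternionic
scalars are
\begin{equation*}
  \mathrm S(\Un(2)\Un(n))\ \text{and}\ \SU(2)\SU(n)
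  \ \text{on $\C^2\otimes\C^n$},\qquad
  \SO(4)\ \text{on $\R^8$}.
\end{equation*}
Here $\SO(2)\SO(4)$ is the case $n=2$ of the first group, and the last is
the isotropy group of $G_2/\SO(4)$.  This last case has $K=\SU(2)$ and
$S=\Sym^3\C^2$, which is the third line of the table.

In the other cases, $K$ is $\Un(n)$ or $\SU(n)$, acting on~$\Ha^n$ in the
standard way.  This action commutes with the circle used to define the
Taubian-Calabi space, and so makes that space a permuting $K$-manifold.
The point $p_0$ is fixed by $K\times\SP(1)$, with tangent space
$\Ha^n=\C^n\oplus(\C^n)^*$.  The generic $K^\C$-orbits in this
representation are hypersurfaces, so the complex cohomogeneity is one.  The
Taubian-Calabi space is not flat (see~\S\ref{sec:converse}).  By
Corollary~\ref{cor:hypersurface}, it is therefore $M(K,0,\Ha^n)$ for some
multiple of our trace form.  Hence it is homothetic to~$M$.

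\subsection{The Non-Permuting Case}
\label{sec:non-permuting}
Now $G=KZ$, where $Z$ is a central torus of dimension at most one, and $K$
has cohomogeneity at most three.  By Proposition~\ref{prop:types}(i),
$\Gamma$ is constant.  Take $p$, $\tau$, $L$, $\lm$ and~$S$ as in
Proposition~\ref{prop:constant}.  The fixed subspace of~$L$ in~$T_pM$ is a
quaternionic subspace of the slice, so it is zero.  Hence $Z$ fixes~$p$,
and $LZ$ acts on $\lm\oplus S$ with cohomogeneity at most two.  By
Proposition~\ref{prop:fixed}, $\lm\ne0$.

As $K/L$ is a flag manifold, $\lm$ is a sum of inequivalent irreducible
$L$-modules, and the centre of~$L$ acts on each of them through the full
circle of complex scalars.  By Schur's Lemma, $Z$ preserves each summand,
and $L$ and $LZ$ have the same orbits on it.

We first show that $S=0$.  If not, then $L$ is transitive on the unit
sphere of~$\lm$.  So $K/L=\CP(m)$, and $L$ acts on $\lm$ as~$\Un(m)$.  The
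commutator subgroup of~$L$ is transitive on the unit sphere of~$S=\Ha^s$.
Hence one simple factor~$Q$ of~$L$ acts on~$S$ as~$\SP(s)$, and the others
act trivially.  If $Q$ acts non-trivially on~$\lm$, then $m=2$ and $s=1$,
and $\SU(2)$ would have to be transitive on $S^3\times S^3$.  So $Q$ acts
trivially on the orthogonal complement of~$S$ in~$T_pM$.

Let $V_Q$ be the tangent space to the $Q$-orbit at a point near~$p$ that is
not fixed by~$Q$.  Linearising the action in $I_i$-holomorphic coordinates,
we see that $\dim V_Q=4s-1$ and $\dim(V_Q+I_iV_Q)=4s$ for each~$i$.  The
stabiliser $\SP(s-1)$ acts non-trivially on a quaternionic subspace of
dimension $4s-4$, and this lies in~$V_Q$.  Its orthogonal complement
in~$V_Q$ satisfies the hypotheses of Lemma~\ref{lem:three}.  So
$V_Q+I_1V_Q$ is quaternionic, and $M$ is reducible by
Lemma~\ref{lem:split}.  This contradiction proves that $S=0$.  In
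particular, $K$ acts effectively on~$K/L$.

If $\lm$ is irreducible, then $F=K/L$ is an irreducible Hermitian symmetric
space, of rank at most two.  On~$T^*F$, the matrix $\Gamma$ is constant by
Proposition~\ref{prop:types}(i).  At the base point of the zero section,
the moment map takes a value~$\tau'$ in $\mathfrak z\otimes\R^3$, where
$\mathfrak z$ is the one-dimensional centre of~$\lf$.  This point is thus a
zero of~$Y$.  Proposition~\ref{prop:constant} shows that $\tau'\ne0$, and
that $S=0$ there by a count of dimensions.  After rescaling $T^*F$ and
changing its frame, we have $\tau'=\tau$.  So $M$ is homothetic to~$T^*F$
by Proposition~\ref{prop:constant}(iii).

Suppose finally that $\lm=\lm_1\oplus\lm_2$, so $L$ is transitive on the
unit sphere of each summand.  If $K$ is not simple, then $K/L$ is a product
of two projective spaces.  Rescaling and changing frame in each factor
separately, the previous argument shows that $M$ is a product of two Calabi
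metrics, which is excluded.  So $K$ is simple, and $L$ is the Levi subgroup
obtained by deleting one simple root~$\alpha$, which has coefficient two in
the highest root.  The summand $\lm_m$ is identified with the sum of the
root spaces in which $\alpha$ has coefficient~$m$.

Every non-zero element of~$\lm_1$ is conjugate to a multiple of the root
vector~$e_\alpha$.  There are roots $\beta$ and $\gamma$ of~$\lm_1$ whose
sum is a root.  If $\alpha$ were long, then $\beta$ and $\gamma$ would be
long, and $e_\beta+e_\gamma$ would be a regular nilpotent element of a
subalgebra $\mathfrak{sl}(3,\C)$.  This gives
$(\ad(e_\beta+e_\gamma))^4\ne0$, whereas $(\ad e_\alpha)^3=0$.  So $\alpha$
is short, and up to covers the possibilities are as follows.
\begin{center}
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{cccc}
    \hline
    $K$ & $L$ & $\lm_1$ & $\lm_2$\\
    \hline\hline
    $\SO(2m+1)$, $m\geqslant3$ & $\Un(m)$ & $\C^m$ & $\Lambda^2\C^m$\\
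    $\SP(m)$, $m\geqslant2$ & $\Un(b)\SP(m-b)$, $b<m$
    & $\C^b\otimes\C^{2m-2b}$ & $\Sym^2\C^b$\\
    $F_4$ & $\Un(1)\Spin(7)$ & $\C^8$ & $\C^7$\\
    \hline
  \end{tabular}
\end{center}
Transitivity on the unit sphere of~$\lm_2$ leaves only $\SO(7)$, and
$\SP(m)$ with $b=1$.  For $\SO(7)$, the function $|v_1\wedge v_2|$ is a
non-constant $LZ$-invariant on the product of the spheres.  Hence
$K/L=\SP(m)/\Un(1)\SP(m-1)=\CP(2m-1)$.  Now $\SP(m)$ acts on $T^*\CP(2m-1)$
with cohomogeneity two, and the centre of~$\lf$ is again one-dimensional.
The argument used for irreducible~$\lm$ shows that $M$ is homothetic to
Calabi's metric.

\subsection{The Converse}
\label{sec:converse}
The manifolds in Theorem~\ref{thm:main} are complete and simply connected,
and the slice representations found above show that they have cohomogeneity
at most two.  We must check that they are irreducible.

None of them is flat.  This is clear for those that are not contractible.
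The others are $M(K,0,S)$, with $K=\Un(1)$ and $S=\Ha^n$, or with
$K=\SU(2)$ and $S=\Sym^3\C^2$.  If such a manifold were flat, then the
exponential map at~$p_0$ would identify it equivariantly with~$S$, which
has level zero.  But $h$ does not vanish on~$S$: it is the square of the
complex moment map in the first case, and a non-zero multiple of the
discriminant in the second.  So $S$ cannot also have level one.

A connected group of isometries preserves the de Rham factors, and these
are quaternionic.  It is therefore enough to find a point where the
isotropy representation has no proper quaternionic submodule.  For the
contractible examples, the isotropy representation at~$p_0$ is irreducible.
For the first two lines of Table~\ref{tab:eight}, its irreducible summands
have dimensions $3$ and~$5$, and $2$ and~$6$.  For $T^*F$, we include the
circle action on the fibres.  The tangent spaces to the zero section and to
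the fibre are then inequivalent irreducible modules, and neither is
quaternionic.  This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
  The only action of cohomogeneity one that appears in the proof is that on
  $T^*\CP(n)$.  So the characterisation of Calabi's metric
  in~\cite{DS-one} holds, among simply connected manifolds, for every
  compact group of isometries.
\end{remark}

\begin{remark}
  The two metrics on~$\R^8$ in Theorem~\ref{thm:main} are not homothetic.
  If they were, then by the conjugacy of maximal compact subgroups, one
  compact connected group~$G$ would contain both $\SU(2)\SP(1)$ and a
  conjugate of $\Un(2)\SP(1)$.  By~\S\ref{sec:permuting}, the
  tri-holomorphic part of~$G$ would be~$\Un(2)$, acting in the standard way
  at a fixed point.  However, the only fixed point of~$\SU(2)$ has tangent
  space $\Sym^3\C^2$.
\end{remark}

\end{document}
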